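\documentclass[12pt,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\cv}{\mathcal V}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[A short proof of an adjoint functor theorem]{A short proof of the adjoint functor theorem for homotopically enriched categories}
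\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke, Lack, and Vok\v{r}\'{i}nek extended Freyd's adjoint functor theorem to categories enriched in a monoidal model category $\cv$. We give a short proof of their theorem in its full generality. The proof does not depend on whether the unit of $\cv$ is terminal, and it uses neither limits in comma categories nor a change of base: the required homotopies all come from one commutative square of weights. We also recover their theorem on shrink-colimits in accessible $\cv$-categories.
\end{abstract}

\maketitle

\section{Introduction}

By Freyd's general adjoint functor theorem \cite[Section~V.6]{CWM}, a continuous functor on a complete category has a left adjoint as soon as it satisfies the solution set condition. Bourke, Lack, and Vok\v{r}\'{i}nek \cite[Theorem~7.7]{BLV} found a version of this for categories enriched in a monoidal model category $\cv$. Their hypotheses on a $\cv$-functor $U\colon\cb\to\ca$ are that
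\begin{itemize}
\item powers and enough cofibrantly-weighted limits exist in $\cb$ and are preserved by $U$, and
\item the underlying functor $U_0$ has solution sets.
\end{itemize}
Their conclusion is that $U$ has a \emph{left shrink-adjoint}: each $A\in\ca$ has a morphism $A\to UL$ such that every induced map $\cb(L,B)\to\ca(A,UB)$ has a section which is also its fibrewise homotopy inverse. Different model structures give the enriched adjoint functor theorem, the weak adjoint functor theorem of Kainen \cite{Kainen}, and theorems for $2$-categories and $\infty$-cosmoi.

The proof in \cite{BLV} is the only one that we know of. It begins with the case where the unit $I$ of $\cv$ is terminal. Limits are lifted from $\cb$ to the comma $\cv$-category $A/U$, where they are used to build a bi-initial object, and this is then turned into a bi-terminal object in a slice of $\cv$. For other units the first of these steps fails. The authors therefore change the base of enrichment to the monoidal model category $\cv/I$, and compare the comma categories, homotopies, presheaf categories, weighted limits, and cofibrant weights over the two bases \cite[Section~7]{BLV}.

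Our observation is that the step which fails can be omitted. We take limits only in $\cb$, and never ask for a universal property in $A/U$. The fact that $U$ preserves a limit is recorded by a commutative square of weights, \eqref{eq:main} below, which has a trivial fibration on one side and the maps $\cb(L,B)\to\ca(A,UB)$ on the other. A commutative square carries fibrewise homotopies to fibrewise homotopies, whatever the unit may be. We apply this once to the components of the square and once to its limit, and obtain all the homotopies that we need.

This removes the case distinction, the theory of limits in comma categories, and the passage to $\cv/I$. The isoinserters of \cite{BLV} are replaced by a second use of the same square, and there is no need for enriched slice categories or tensor products of intervals. The proof relies only on the model category axioms, the Yoneda lemma, and basic properties of weighted limits.

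The outline is still that of Freyd, and several ingredients come from earlier work. Taking the limit of the full subcategory on a solution set is classical (see \cite[Section~4.6]{Riehl}); it is done for $\infty$-categories by Nguyen, Raptis, and Schrade \cite[Proposition~2.3.2]{NRS}, and in the present context in \cite[Theorem~6.1]{BLV}. From \cite[Lemma~5.10]{BLV} we take the idea of comparing the identity of a weight with an endomorphism that factors through a representable. The use of powers to pass from morphisms to hom-objects is as in \cite[Theorem~4.7]{BLV}, and in the strict case goes back to \cite[Section~4.8]{Kelly}. None of these results is assumed here.

The paper is arranged as follows. Section~\ref{sect:setting} contains the definitions. In Section~\ref{sect:cones} we construct the square and draw its two consequences, and in Section~\ref{sect:aft} we deduce the adjoint functor theorem, Theorem~\ref{thm:adjunction}. Section~\ref{sect:colimits} gives the application to colimits.

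\section{The setting}\label{sect:setting}

As in \cite{BLV}, the base $\cv$ is a symmetric monoidal model category \cite{Hovey} with cofibrant unit $I$. We write $[M,N]$ for its internal hom, suppress the unit isomorphisms, and use a subscript $0$ for underlying ordinary categories and functors. A \emph{point} of $M\in\cv$ is a morphism $I\to M$. Thus the morphisms $X\to Y$ of a $\cv$-category $\cb$ are the points of $\cb(X,Y)$.

\subsection{Fibrewise homotopy}

An \emph{interval} consists of a cofibration $(d~c)\colon I+I\to J$ and a weak equivalence $e\colon J\to I$ with $ed=ec=1$. Intervals exist by the factorisation axiom.

\begin{definition}\label{def:shrinkable}
Let $\pi\colon M\to N$ be a morphism of $\cv$. Points $a,b$ of $M$ are \emph{$\pi$-homotopic} if there are an interval $J$, a morphism $h\colon J\to M$, and a point $y$ of $N$ such that
\[ hd=a,\qquad hc=b,\qquad \pi h=ye. \]
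In that case $\pi a=y=\pi b$. The morphism $\pi$ is \emph{shrinkable} if it has a section $s$ for which the points $1_M$ and $s\pi$ of $[M,M]$ are $[M,\pi]$-homotopic.
\end{definition}

The last notion is exactly that of \cite[Definition~3.1]{BLV}. The following facts are standard; compare \cite[Proposition~1.2.5]{Hovey}.

\begin{lemma}\label{lem:homotopy}
Let $\pi\colon M\to N$ be a morphism of $\cv$.
\begin{enumerate}
\item Being $\pi$-homotopic is an equivalence relation.
\item Given a commutative square $\pi'u=v\pi$, the morphism $u$ sends $\pi$-homotopic points to $\pi'$-homotopic points.
\item If $\pi$ is a trivial fibration, then any two points with the same image under $\pi$ are $\pi$-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), replace $h$ by $uh$ and $y$ by $vy$. For (3), lift the cofibration $I+I\to J$ against $\pi$.

In (1), reflexivity is given by $h=ae$, and symmetry by exchanging $d$ and $c$. For transitivity, let $h_1\colon J_1\to M$ join $a$ to $b$, let $h_2\colon J_2\to M$ join $b$ to $b'$, and let $J'$ be the pushout of $c_1$ and $d_2$. The induced maps $h'\colon J'\to M$ and $e'\colon J'\to I$ satisfy $\pi h'=\pi be'$. As $I$ is cofibrant, $d_2$ is a trivial cofibration, hence so is its pushout $J_1\to J'$, and therefore $e'$ is a weak equivalence. Factorise $(d_1~c_2)\colon I+I\to J'$ as a cofibration followed by a weak equivalence $w\colon J\to J'$. Then $e'w$ makes $J$ an interval, and $h'w$ joins $a$ to $b'$ as required.
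\end{proof}

\subsection{Weighted limits}

Given a $\cv$-functor $G\colon\cb\to\cv$ and a point $x$ of $GX$, we write
\[ \hat x\colon\cb(X,-)\to G \]
for the $\cv$-natural transformation corresponding to $x$ under the Yoneda lemma, and also for its restriction along any $\cv$-functor into $\cb$. It sends $f\colon X\to Y$ to $Gf\circ x$.

For a small $\cv$-category $\cd$ and weights $Q,R\colon\cd\to\cv$, we abbreviate $[\cd,\cv](Q,R)$ to $\{Q,R\}$. Let $S\colon\cd\to\cb$ be a $\cv$-functor. A $\cv$-natural transformation $\lambda\colon Q\to\cb(L,S-)$ induces comparison maps
\[ \gamma_G\colon GL\to\{Q,GS\}, \]
which are natural in $G\colon\cb\to\cv$ and act on points by $z\mapsto\hat z\lambda$. By definition \cite[Sections~3.1 and~3.2]{Kelly}, $\lambda$ exhibits $L$ as the $Q$-weighted limit of $S$ when $\gamma_G$ is invertible for all representable $G$, and an arbitrary $G$ preserves this limit when $\gamma_G$ is invertible. Powers $Z\pitchfork B$ are the case where $\cd$ is the unit $\cv$-category $\ci$, which has one object and hom $I$.

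A morphism of weights is a \emph{trivial fibration} if all its components are, and $Q$ is \emph{cofibrant} if $\{Q,-\}$ preserves trivial fibrations. We write $I\colon\ci\to\cv$ for the representable $\cv$-functor, whose value is $I$. The limit hypothesis is that of \cite[Definition~5.12]{BLV}.

\begin{definition}\label{def:enough}
The $\cv$-category $\cb$ has \emph{enough cofibrantly-weighted limits} if every $P\colon\cd\to\ci$ with $\cd$ small admits a trivial fibration $q\colon Q\to IP$ such that $Q$ is cofibrant and $Q$-weighted limits exist in $\cb$. A $\cv$-functor on $\cb$ \emph{preserves them} if each $q$ can be so chosen that it preserves $Q$-weighted limits.
\end{definition}

\section{Elements and homotopy cones}\label{sect:cones}

Fix a $\cv$-functor $F\colon\cb\to\cv$; the case to keep in mind is $F=\ca(A,U-)$.

\begin{definition}
An \emph{element} of $F$ is a pair $(X,x)$ with $X\in\cb$ and $x$ a point of $FX$. A \emph{morphism} $(X,x)\to(Y,y)$ is a morphism $f\colon X\to Y$ with $Ff\circ x=y$. For two such morphisms we write $f\simeq g$ if they are $\hat x_Y$-homotopic points of $\cb(X,Y)$.
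\end{definition}

Elements form an ordinary category. By Lemma~\ref{lem:homotopy}(1) and~(2), the relation $\simeq$ is an equivalence relation compatible with composition on both sides: for morphisms $m\colon(Y,y)\to(Y',y')$ and $k\colon(K,z)\to(X,x)$ the relevant squares are
\[ \hat x_{Y'}\circ\cb(X,m)=Fm\circ\hat x_Y
\qquad\text{and}\qquad
\hat z_Y\circ\cb(k,Y)=\hat x_Y. \]

The next result contains the whole use of cofibrantly-weighted limits.

\begin{proposition}\label{prop:cone}
Suppose that $\cb$ has enough cofibrantly-weighted limits and $F$ preserves them. For every small family of elements $(X_i,x_i)$ there are an element $(L,\ell)$ and morphisms $p_i\colon(L,\ell)\to(X_i,x_i)$ such that
\begin{enumerate}[(a)]
\item $fp_i\simeq p_j$ for every morphism $f\colon(X_i,x_i)\to(X_j,x_j)$;
\item $kp_i\simeq 1_L$ for every morphism $k\colon(X_i,x_i)\to(L,\ell)$.
\end{enumerate}
\end{proposition}

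\begin{proof}
Let $\cd$ be the small $\cv$-category whose objects are the indices $i$ and whose homs are the pullbacks
\begin{equation}\label{eq:hom}
\vcenter{\xymatrix@C3pc{
\cd(i,j)\ar[r]^-{S}\ar[d]_{P} & \cb(X_i,X_j)\ar[d]^{\hat x_i}\\
I\ar[r]_-{x_j} & FX_j.}}
\end{equation}
Its composition and identities are the unique ones for which the projections define $\cv$-functors $S\colon\cd\to\cb$ and $P\colon\cd\to\ci$.\footnote{This is the usual comma construction. If $\mu\colon\cb(X,Y)\otimes FX\to FY$ is the action of $F$, then \eqref{eq:hom} reads $\mu(S\otimes x_i)=x_jP$. On $\cd(j,n)\otimes\cd(i,j)$ we thus have $\mu(S\otimes\mu(S\otimes x_i))=\mu(S\otimes x_jP)=x_n(P\otimes P)$, so that composition is well defined.}
The commutativity of \eqref{eq:hom} says that the $x_j$ form a $\cv$-natural transformation $x\colon IP\to FS$. For fixed $i$ all four sides are therefore $\cv$-natural in $j$, and \eqref{eq:hom} exhibits $\cd(i,-)$ as a pullback of weights.

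Choose $q\colon Q\to IP$ as in Definition~\ref{def:enough}, and let $\lambda$ exhibit $L$ as the $Q$-weighted limit of $S$. Since $\gamma_F$ is invertible, there is a unique point $\ell$ of $FL$ making the square
\begin{equation}\label{eq:main}
\vcenter{\xymatrix@C3pc{
Q\ar[r]^-{\lambda}\ar[d]_{q} & \cb(L,S-)\ar[d]^{\hat\ell}\\
IP\ar[r]_-{x} & FS}}
\end{equation}
commute. Since $I$ is cofibrant, each trivial fibration $q_i\colon Qi\to I$ has a section $t_i$. Put $p_i=\lambda_it_i$. By \eqref{eq:main}, this is a morphism $(L,\ell)\to(X_i,x_i)$.

Now fix $i$, and let $\tau\colon\cd(i,-)\to Q$ correspond to $t_i$ under the Yoneda lemma. Evaluation at the identity of $i$ shows that
\begin{equation}\label{eq:tau}
q\tau=P\qquad\text{and}\qquad\lambda\tau=\cb(p_i,S-)\circ S.
\end{equation}

(a) By \eqref{eq:hom}, there is a point $\bar f$ of $\cd(i,j)$ with $S\bar f=f$ and $P\bar f=1_I$. The trivial fibration $q_j$ sends both $\tau_j\bar f$ and $t_j$ to $1_I$, so these points are $q_j$-homotopic by Lemma~\ref{lem:homotopy}(3). Their images under $\lambda_j$ are $fp_i$ and $p_j$. Lemma~\ref{lem:homotopy}(2), applied to the component of \eqref{eq:main} at $j$, gives $fp_i\simeq p_j$.

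(b) We have $\hat x_i\circ\cb(k,S-)\circ\lambda=\hat\ell\lambda=xq$. By \eqref{eq:hom}, there is therefore a morphism of weights $\kappa\colon Q\to\cd(i,-)$ with $S\kappa=\cb(k,S-)\circ\lambda$ and $P\kappa=q$. From \eqref{eq:tau} we get
\begin{equation}\label{eq:taukappa}
q\tau\kappa=q\qquad\text{and}\qquad\lambda\tau\kappa=\cb(kp_i,S-)\circ\lambda.
\end{equation}
Applying $\{Q,-\}$ to \eqref{eq:main} and using the naturality of $\gamma$, we obtain a commutative diagram
\[
\xymatrix@C3.5pc{
\{Q,Q\}\ar[r]^-{\{Q,\lambda\}}\ar[d]_{\{Q,q\}} &
\{Q,\cb(L,S-)\}\ar[r]^-{\gamma_{\cb(L,-)}^{-1}}\ar[d]^{\{Q,\hat\ell\}} &
\cb(L,L)\ar[d]^{\hat\ell_L}\\
\{Q,IP\}\ar[r]_-{\{Q,x\}} & \{Q,FS\}\ar[r]_-{\gamma_F^{-1}} & FL.}
\]
Its left side is a trivial fibration because $Q$ is cofibrant. By \eqref{eq:taukappa}, the points $\tau\kappa$ and $1_Q$ of $\{Q,Q\}$ have the same image under the left side, while the top row sends them to $kp_i$ and $1_L$. Lemma~\ref{lem:homotopy}(3) and~(2) give $kp_i\simeq 1_L$.
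\end{proof}

\begin{remark}
The element $(L,\ell)$ need not be a limit in the comma $\cv$-category $I/F$. For the empty family, for instance, this would make it terminal, and so its endomorphism object would be terminal in $\cv$. But every endomorphism object of $I/F$ retracts onto $I$, so this is possible only if $I$ is terminal. This is the obstruction which leads to the change of base in \cite{BLV}. The proof above does not meet it, because the universal property of $L$ is used only in $\cb$.
\end{remark}

\section{The adjoint functor theorem}\label{sect:aft}

A family of objects in an ordinary category is \emph{weakly initial} if every object receives a morphism from one of its members. We first prove a representability theorem.

\begin{theorem}\label{thm:representable}
Suppose that $\cb$ has powers and enough cofibrantly-weighted limits, and that $F\colon\cb\to\cv$ preserves them. If $F$ has a small weakly initial family of elements, then it has an element $(L,\ell)$ such that $\hat\ell_B\colon\cb(L,B)\to FB$ is shrinkable for every $B\in\cb$.
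\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:cone} to a small weakly initial family $(X_i,x_i)$, obtaining $(L,\ell)$ and the $p_i$. Every element $(Y,y)$ receives a morphism from some $(X_i,x_i)$, and hence from $(L,\ell)$.

Suppose that $f,g\colon(L,\ell)\to(Y,y)$ are two morphisms. Part~(a) of the proposition, now applied to the family with the two members $(L,\ell)$ and $(Y,y)$, gives morphisms $u\colon(K,z)\to(L,\ell)$ and $v\colon(K,z)\to(Y,y)$ with $fu\simeq v\simeq gu$. Choose an index $i$ and a morphism $r\colon(X_i,x_i)\to(K,z)$. Part~(b) for the original family gives $urp_i\simeq 1_L$, and so
\[ f\simeq furp_i\simeq gurp_i\simeq g. \]
We have shown that, for each $Y\in\cb$, the morphism $\pi=\hat\ell_Y$ has the following property.
\begin{itemize}
\item[$(*)$] It is surjective on points, and any two points with the same image are $\pi$-homotopic.
\end{itemize}

Fix $B\in\cb$. Since $\cb(L,-)$ and $F$ preserve powers, the naturality of the comparison maps shows that $[Z,\hat\ell_B]$ is isomorphic to $\hat\ell_{Z\pitchfork B}$ in the arrow category of $\cv_0$. Thus $[Z,\hat\ell_B]$ satisfies $(*)$ for every $Z\in\cv$. Taking $Z=FB$ and lifting the point $1_{FB}$, we obtain a section $s$ of $\hat\ell_B$. Taking $Z=\cb(L,B)$, we find that the points $1_Z$ and $s\hat\ell_B$ of $[Z,Z]$ are $[Z,\hat\ell_B]$-homotopic, since both have image $\hat\ell_B$. Hence $\hat\ell_B$ is shrinkable.
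\end{proof}

Recall that $U\colon\cb\to\ca$ \emph{has a left shrink-adjoint} if each $A\in\ca$ admits a morphism $\ell\colon A\to UL$ such that the composite
\begin{equation}\label{eq:unit}
\xymatrix@C3.5pc{
\cb(L,B)\ar[r]^-{U} & \ca(UL,UB)\ar[r]^-{\ca(\ell,UB)} & \ca(A,UB)}
\end{equation}
is shrinkable for every $B\in\cb$. The \emph{solution set condition} for $U_0$ asks that each ordinary comma category $A/U_0$ have a small weakly initial family.

\begin{theorem}[Bourke, Lack, and Vok\v{r}\'{i}nek]\label{thm:adjunction}
Suppose that the $\cv$-category $\cb$ has powers and enough cofibrantly-weighted limits, and that these are preserved by the $\cv$-functor $U\colon\cb\to\ca$. The following are equivalent:
\begin{enumerate}[(i)]
\item $U$ has a left shrink-adjoint;
\item $U_0$ satisfies the solution set condition.
\end{enumerate}
\end{theorem}

\begin{proof}
For $A\in\ca$, put $F=\ca(A,U-)$. Its category of elements is $A/U_0$, and for an element $(L,\ell)$ the map $\hat\ell_B$ is \eqref{eq:unit}. Since representables preserve limits, $F$ preserves all the limits that $U$ does. Thus (ii) implies (i) by Theorem~\ref{thm:representable}. Conversely, if every $\hat\ell_B$ is shrinkable then every $\hat\ell_B$ has a section, and so is surjective on points. This says that the single element $(L,\ell)$ is weakly initial.
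\end{proof}

\section{Application to shrink-colimits}\label{sect:colimits}

The second main result of \cite{BLV}, their Theorem~8.9, is also a direct instance of Theorem~\ref{thm:representable}.

Suppose that $\cv_0$ is locally presentable. A $\cv$-category $\cc$ is \emph{accessible} if, for some regular cardinal $\alpha$, it has conical $\alpha$-filtered colimits and there is a set of objects $X$, with each $\cc(X,-)$ preserving these colimits, of which every object is an $\alpha$-filtered colimit. As in \cite{BLV}, the cardinal $\alpha$ is required to be large relative to $\cv$; all we need of this is that $I$ is $\alpha$-presentable in $\cv_0$.

Let $\ck$ be a small $\cv$-category. For $W\colon\ck\op\to\cv$ and $T\colon\ck\to\cc$, define $F\colon\cc\to\cv$ by
\begin{equation}\label{eq:cocones}
FB=[\ck\op,\cv](W,\cc(T-,B)).
\end{equation}
A \emph{shrink-colimit} of $T$ weighted by $W$ is an element $(L,\ell)$ of $F$ for which every $\hat\ell_B$ is shrinkable.

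We shall use three facts about ordinary categories from \cite{AR}. A right adjoint between accessible categories is an accessible functor (Proposition~2.23). An accessible functor satisfies the solution set condition (Corollary~2.45). Finally, $\beta$-small limits commute with $\beta$-filtered colimits in a locally $\beta$-presentable category (Proposition~1.59), so that accessible functors into $\cv_0$ are closed under small pointwise limits.

\begin{corollary}
Let $\cv_0$ be locally presentable. If an accessible $\cv$-category $\cc$ has powers and enough cofibrantly-weighted limits, then it has all shrink-colimits.
\end{corollary}

\begin{proof}
The $\cv$-functor $F$ of \eqref{eq:cocones} is a pointwise weighted limit of representables, and so preserves all limits that exist in $\cc$. By Theorem~\ref{thm:representable}, it remains to find a small weakly initial family of elements.

The category $\cc_0$ is accessible, since $\cc_0(X,-)=\cv_0(I,\cc(X,-)_0)$ and $I$ is $\alpha$-presentable. Each $Y\in\cc$ is a small conical colimit of the given objects $X$, so $\cc(Y,-)_0\colon\cc_0\to\cv_0$ is a small limit of accessible functors, and is itself accessible. The same then holds for its composite with any right adjoint $[Z,-]_0$. The end formula for \eqref{eq:cocones} presents $F_0$ as an equaliser of maps between small products of such composites. Thus $F_0$ is accessible, and hence so is $\cv_0(I,F_0-)\colon\cc_0\to\Set$. A solution set for this last functor at the one-element set is the required family.
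\end{proof}

\end{document}
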